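\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\alph*)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\U{\mathbf{U}}
\newcommand\Or{\mathbf{O}}
\newcommand\B{\mathbf{B}}
\newcommand\Ucyc{\U_{\mathrm{cyc}}}
\newcommand\Ut{\widetilde{\U}}
\newcommand\Ot{\widetilde{\Or}}
\newcommand\ed{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\NN{\mathbb{N}}
\newcommand\nloop{{\bigcirc}}
\newcommand\pref[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ar}{Ar}
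\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\Sc}{Sc}

\title{Which categories of graphs are test categories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dendroidal category is a test category, by a theorem of Ara, Cisinski and
Moerdijk. We settle the corresponding question for the categories of graphs
indexing cyclic operads, dioperads, properads, wheeled properads and modular
operads. All are weak test categories, and the only obstruction to being a
test category is one object, the graph without edges. The cyclic dendroidal
category is thus a test category, and each of the others becomes one once this
object is removed. We also show that the resulting homotopy theory is a
localisation of the Segal one exactly when all the graphs are trees.
\end{abstract}

\maketitle

\section*{Introduction}

Test categories are Grothendieck's answer \cite{Groth} to the question of
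which shapes can replace simplices in homotopy theory; their theory is worked
out in \cite{Maltsi} and \cite{Cisinski}. Ara, Cisinski and Moerdijk
\cite{ACM} proved that the category $\Omega$ of rooted trees is a test
category, and that the associated model structure is, up to a change of
cofibrations, a localisation of the operadic one. Positive opetopes
\cite{Zawadowski} and necklaces \cite{Mertens} have since given further
examples. Meanwhile, Hackney, Robertson and Yau \cite{HRYbook, HRYcyc, HRYmod}
have placed $\Omega$ in a family of categories of graphs, one for each kind of
generalised operad, of which Hackney \cite{Hackney} gives a uniform account.
Our first aim is to decide, for each member of this family, whether it is a
test category. The answer is as follows, where $C_0$ is the graph with one
vertex and no edge.

\begin{center}
\small
\begin{tabular}{llccc}
 & & weak test & test & test without $C_0$ \\ \hline
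$\Omega$ & operads \cite{ACM} & yes & yes & -- \\
$\Ucyc$ & cyclic operads & yes & yes & -- \\
$\U_0$ & augmented cyclic operads & yes & no & yes \\
$\Or_0$ & dioperads & yes & no & yes \\
$\Gamma$ & properads & yes & no & yes \\
$\Or$ & wheeled properads & yes & no & yes \\
$\U$ & modular operads & yes & no & yes \\
$\Ut$, $\Ot$ & $\U$, $\Or$ with the nodeless loop & yes & no & no \\
$\Xi$ & cyclic operads as in \cite{HRYcyc} & no & no & --
\end{tabular}
\end{center}

The first seven lines are instances of general statements. They concern any
class of decorated graphs which is stable under inserting and erasing bivalent
vertices. Such a class gives a local test category if and only if it contains
no graph without edges (Theorem~\ref{thm:local}). There is also a necessary
and sufficient condition for it to give a weak test category
(Theorem~\ref{thm:weak}). Our second aim is to find the exact range of the
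comparison theorem of \cite{ACM}. It holds for all our categories of trees,
and in particular for the model structure of Doherty and Hackney \cite{DH} on
cyclic dendroidal sets. As soon as one graph has a cycle, the same
localisation produces sets instead of spaces.

The proof in \cite{ACM} rests on the shuffles of the tensor product of trees
and on the closure of a tree. We use neither; the closure is not functorial on
graphs with cycles. Local asphericity comes instead from the fact that the
subdivisions of a graph form a power of $\Delta$, combined with an argument of
the kind Grothendieck uses for smooth functors \cite[Section 3.2]{Maltsi}.
Asphericity comes from marking a vertex and attaching a whisker to it, a
device suggested by the nullary vertices in \cite[Section 4]{ACM}. For trees,
classifying spaces can also be obtained from the localisation theorems of
Walde \cite{Walde}. These, and Burkin's work on twisted arrow categories
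\cite{Burkin}, lie behind our use of marked vertices. For graphs with cycles
we know of no earlier result on either property. Only connected graphs are
considered.

Section 1 recalls what we need about test categories, and Section 2 proves a
criterion for local asphericity. The categories of graphs are defined in
Section 3. We show in Section 4 which of them are local test categories and in
Section 5 that the standard ones are aspherical; the main theorem follows in
Section 6. Section 7 deals with the last two lines of the table, and Section 8
with the comparison of model structures.

\section{Preliminaries on test categories}

\begin{paragr}
For a presheaf $X$ on a small category $A$, we write $A/X$ for its category of
elements and $\lambda_!X$ for the nerve of $A/X$. A functor is a \emph{weak
equivalence} if its nerve is one, and a map of presheaves is a \emph{weak
equivalence} if its image under $\lambda_!$ is one. A category is
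\emph{aspherical} if its nerve is weakly contractible, and $X$ is
\emph{aspherical} if $A/X$ is. The functor $\lambda_!$ preserves colimits and
monomorphisms (see \cite[1.10]{ACM}), so it takes pushouts along monomorphisms
to homotopy pushouts.

By Quillen's Theorem A, a functor $A \to A'$ is a weak equivalence if all the
categories $A/a'$ are aspherical, or if all the categories $a' \backslash A$
are. In particular, a Grothendieck fibration with aspherical fibres is a weak
equivalence.
\end{paragr}

\begin{paragr}
For a small category $C$, let $i_A^*C$ be the presheaf $a \mapsto
\Hom(A/a, C)$. One calls $A$ a \emph{weak test category} if the canonical
functor $A/i_A^*C \to C$ is always a weak equivalence, a \emph{local test
category} if all the $A/a$ are weak test categories, and a \emph{test
category} if it is both.

A presheaf $X$ is \emph{locally aspherical} if $a \times X$ is aspherical for
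each object $a$; then every projection $Y \times X \to Y$ is a weak
equivalence. A \emph{separating interval} is a presheaf with two disjoint
global sections.
\end{paragr}

\begin{thm}[Grothendieck, Cisinski]\label{thm:recall}
Let $A$ be a small category.
\begin{enumerate}
\item $A$ is a weak test category if and only if $i_A^*C$ is aspherical for
  every small category $C$ with a terminal object.
\item $A$ is a local test category if and only if it has a locally aspherical
  separating interval.
\item $A$ is a test category if and only if it is an aspherical local test
  category.
\item If $A$ is a local test category, the monomorphisms and the weak
  equivalences define a proper combinatorial model structure on $\pref{A}$. If
  $A$ is a test category, $\lambda_!$ is moreover a left Quillen equivalence
  to simplicial sets.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[1.3.9, 1.5.6 and 1.5.4]{Maltsi} for the first three assertions, and
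\cite{Cisinski} or \cite[Theorems 1.9 and 1.11]{ACM} for the last.
\end{proof}

By (a), a weak test category is aspherical, and the terminal category is not a
weak test category. By (d), an injective presheaf on a local test category is
locally aspherical.

\section{A criterion for local asphericity}

\begin{paragr}
Let $A$ be a small category with an orthogonal factorisation system. We call
the maps of the left class \emph{degeneracies} and those of the right class
\emph{faces}. For an object $b$, let $D(b)$ be the full subcategory of $A/b$
formed by the degeneracies $c' \to b$. Given a face $b \to d$ and a degeneracy
$c \to d$, let $L(b,c)$ be the category of elements of the presheaf
$c' \mapsto \Hom_{A/d}(c', c)$ on $D(b)$.
\end{paragr}

\begin{prop}\label{prop:criterion}
Suppose that all the categories $L(b,c)$ are aspherical. Let $X$ be a presheaf
on $A$ whose restriction to each $D(b)$ is aspherical. Then $X$ is locally
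aspherical.
\end{prop}

\begin{proof}
Fix an object $a$, and let $\Phi$ be the full subcategory of $A/a$ formed by
the faces. Factoring each $c \to a$ as $c \to \pi c \to a$ gives a functor
$\pi : A/a \to \Phi$. Let $p$ be its composite with $A/(a \times X) \to A/a$.
Since $\Phi$ has a terminal object, it is enough to show that the comma
category $b \backslash p$ is aspherical for every face $b \to a$.

An object of $b \backslash p$ is a triple $(c, x, u)$, with $c$ over $a$,
$x \in X(c)$ and $u : b \to \pi c$ over $a$. Such a map $u$ is a face, by
cancellation. Define $j : D(b)/X \to b \backslash p$ by sending $(c', x')$ to
$(c', x', b \simeq \pi c')$. A map $j(c', x') \to (c, x, u)$ is a map
$g : c' \to c$ such that $x' = g^*x$ and such that the composites
$c' \to c \to \pi c$ and $c' \to b \to \pi c$ agree. The comma category of $j$
over $(c,x,u)$ is therefore $L(b,c)$, taken with $d = \pi c$. Hence $j$ is a
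weak equivalence, and its source is aspherical by assumption.
\end{proof}

\section{The categories of graphs}

The categories below are those of \cite{HRYbook, HRYmod, Hackney}. We describe
their maps in a form suited to our arguments.

\begin{paragr}
A \emph{graph} $G$ consists of a finite set $\Ar(G)$ of \emph{arcs} with a
free involution $a \mapsto a^\dagger$, a finite set $V(G)$ of \emph{vertices},
and a partially defined \emph{target} function $t$ from arcs to vertices. The
orbits of the involution form the set $E(G)$ of \emph{edges}. We put
$\nb(v) = t^{-1}(v)$, and say that $G$ is \emph{closed} if every arc has a
target. Graphs are always non-empty and connected, and we keep one graph in
each isomorphism class.

The graph $\eta$ has one edge and no vertex. The \emph{corolla} $C_n$ has one
vertex and $n$ edges, each with exactly one arc having a target. The only
graph without edges is $C_0$.
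\end{paragr}

\begin{paragr}
A \emph{map} $f : H \to G$ consists of an equivariant function
$f : \Ar(H) \to \Ar(G)$ and of pairwise disjoint subsets $f(v) \subset V(G)$,
for $v \in V(H)$, such that:
\begin{enumerate}[label={\rm(M\arabic*)}]
\item if $f(v) \neq \varnothing$, then $f$ maps $\nb(v)$ injectively into
  $t^{-1}(f(v))$, the complement $I_f(v)$ of the image is stable under
  $\dagger$, and the graph with vertices $f(v)$ and arcs $I_f(v)$ is
  connected;
\item if $f(v) = \varnothing$, then $\nb(v)$ has two elements $a, b$, and
  $f(a) = f(b)^\dagger$;
\item if $H$ is closed, then the set $V_f = \bigcup_v f(v)$ is non-empty.
\end{enumerate}
Maps are composed by composing the functions on arcs and setting
$(gf)(v) = \bigcup_{w \in f(v)} g(w)$. This is the category $\U$ of
\cite[Definition 1.31]{HRYmod}. There, $v$ is sent to an embedding into $G$;
that embedding is an edge in case (M2), and is determined by its vertices
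$f(v)$ and its inner arcs $I_f(v)$ in case (M1).

For a vertex $v$ of $H$, the corolla $C_v$ on the arcs $\nb(v)$ comes with an
evident map $C_v \to H$.
\end{paragr}

\begin{paragr}
An \emph{orientation} of $G$ is a choice of one arc in each edge. Orientations
pull back along maps, so they form a presheaf $\mathfrak{o}$, and we put
$\Or = \U/\mathfrak{o}$. In an oriented graph we identify an edge with its
chosen arc $e$; its \emph{head} is $t(e)$ and its \emph{tail} is
$t(e^\dagger)$. An edge without a head is an \emph{output}, and one without a
tail is an \emph{input}. A \emph{directed path} is a non-empty sequence of
edges in which the head of each is the tail of the next; it \emph{passes
through} these intermediate vertices. A graph is \emph{acyclic} if it has no
directed cycle.

Let $f : H \to G$ be a map in $\Or$ with $V_f \neq \varnothing$. A
\emph{detour} for $f$ is a directed path in $G$ which starts with the image of
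an output of $H$, ends with the image of an input of $H$, and passes through
no vertex of $V_f$. A map is \emph{convex} if $V_f$ is empty or if it has no
detour; this says that its image is a structured subgraph in the terminology
of \cite{Hackney}. Acyclic graphs and convex maps form a subcategory $\Gamma$
of $\Or$. By \cite{Hackney}, $\Or$ and $\Gamma$ are the wheeled properadic and
the properadic graphical categories.
\end{paragr}

\begin{paragr}\label{paragr:subdiv}
Let $G$ be a graph, with an auxiliary orientation, and let
$n \in \NN^{E(G)}$. The \emph{subdivision} $G[n]$ is obtained by replacing
each edge $e$ by a directed path $e_0, \dots, e_{n_e}$ through \emph{new}
bivalent vertices $x_{e,1}, \dots, x_{e,n_e}$. The other vertices are
\emph{old}. There is a map $s : G[n] \to G$ which sends $e_j$ to $e$, an old
vertex $v$ to $\{v\}$, and a new vertex to $\varnothing$. A \emph{degeneracy}
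is a map isomorphic to such an $s$, and a \emph{face} is a map $f$ with all
$f(v)$ non-empty.

By (M2), a map $g$ out of $G[n]$ factors through $s$ if and only if it sends
the new vertices to $\varnothing$, and the factorisation is then unique. Given
any $f : H \to G$, we can erase the vertices of $H$ with $f(v) = \varnothing$;
by (M3), they do not make up a whole cycle. This writes $f$ as a degeneracy
followed by a face. Thus degeneracies and faces form an orthogonal
factorisation system on $\U$, the one underlying the Reedy structure of
\cite{HRYmod}. Subdivision does not affect acyclicity, degeneracies between
acyclic graphs are convex, and $gs$ is convex if and only if $g$ is. So we get
a factorisation system on $\Gamma$ as well.
\end{paragr}

\begin{lemma}\label{lemma:basic}
Let $f : H \to G$ be a map of graphs.
\begin{enumerate}
\item No arc of $H$ is sent into one of the sets $I_f(v)$.
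\item If $H$ is closed, then $G$ is closed and $V_f = V(G)$.
\item There is exactly one map $C_0 \to G$ if $G$ is closed, and none
  otherwise. The only map with target $C_0$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may assume that $f$ is a face and that $H$ has a vertex.
Every edge of $H$ then contains an arc $a$ with a target $w$. The arc $f(a)$
has its target in $f(w)$ and is not in $I_f(w)$, which gives (a). If $H$ is
closed, (M1) shows that whenever an arc has its target in $V_f$, so does its
opposite. Then (b) follows from connectedness, and (c) follows from (b) and
the definitions.
\end{proof}

From now on, $\B$ stands for either $\U$ or $\Gamma$. For a presheaf $P$ on
$\B$, we regard the objects of $\B/P$ as decorated graphs, and call a map a
face or a degeneracy if its image in $\B$ is one.

\begin{defi}
A \emph{graph category} is a full subcategory $A$ of some $\B/P$ such that,
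for every degeneracy $H \to G$ in $\B/P$, the object $H$ is in $A$ if and only
if $G$ is. We write $A^\ed$ for the full subcategory of graphs with at least
one edge. We write $A^\circ$ for the sieve of objects which receive no map
from an object of $A$ without edges.
\end{defi}

Both $A^\ed$ and $A^\circ$ are again graph categories. If $A = \B/P$, then
$A^\circ$ consists of the graphs which are not closed.

\begin{ex}\label{ex:standard}
The simply connected graphs, or \emph{trees}, form a sieve $\U_0$ in $\U$. The
cyclic dendroidal category is $\Ucyc = \U_0^\circ$, and the dioperadic
category is $\Or_0 = \U_0/\mathfrak{o}$. The category $\Omega$ is the sieve in
$\Or_0$ of trees in which each vertex is the tail of exactly one edge (see
\cite{Hackney}). All these are of the form $\U/P$.

Genus gradings form a presheaf $\mathfrak{g}(G) = \NN^{V(G)}$
\cite{HRYmod}. The pullback of $\gamma$ along $f$ takes at $v$ the value
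$\sum_{w \in f(v)} \gamma(w)$ plus the first Betti number of
$(f(v), I_f(v))$, and the value $0$ if $f(v)$ is empty.
\end{ex}

\section{Graphs with an edge form a local test category}

\begin{paragr}
Let $d : F \to G$ be a face. Orient $G$, and give $F$ the induced orientation.
By (M1), $d$ is injective on the arcs which have a target. So an edge $e$ of
$G$ has at most two preimages. If it has two, then one of them, $\eps'$, has a
tail and no head, and the other, $\eps''$, has a head and no tail; we put
$\eps' < \eps''$. For $m \in \NN^{E(F)}$, let $[m]_e$ be the set of edges
$\eps_i$ of $F[m]$ lying over $e$, ordered lexicographically. We write
$\eps_{\max}$ for $\eps_{m_\eps}$.
\end{paragr}

\begin{lemma}\label{lemma:subdiv}
The formula $g(\eps_i) = e_{\theta(\eps_i)}$ defines a bijection between the
maps $g : F[m] \to G[n]$ over $G$ and the families of non-decreasing functions
$\theta : [m]_e \to [n_e]$, for $e \in E(G)$. On a new vertex,
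\[ g(x_{\eps,i}) = \{ x_{e,j} \mid \theta(\eps_{i-1}) < j \le \theta(\eps_i) \}. \]
For an old vertex $v$, the set $g(v)$ consists of $d(v)$ and of the $x_{e,j}$
satisfying one of the following conditions:
\begin{enumerate}
\item $e \in I_d(v)$;
\item $j \le \theta(\eps_0)$, for an edge $\eps$ over $e$ with tail $v$;
\item $j > \theta(\eps_{\max})$, for an edge $\eps$ over $e$ with head $v$.
\end{enumerate}
If $d$ is in $\Gamma$, then so is every such $g$.
\end{lemma}

\begin{proof}
Let $g$ be a map over $G$, and define $\theta$ by the formula. The set
$g(x_{\eps,i})$ contains only new vertices, so it is empty or a segment of the
path over $e$. Conditions (M1) and (M2) then give
$\theta(\eps_{i-1}) \le \theta(\eps_i)$ and the stated value of
$g(x_{\eps,i})$.

Let $v$ be old. The old vertices in $g(v)$ are those of $d(v)$. Suppose that
the tail of $e$ is in $d(v)$, and walk along $e_0, e_1, \dots$. As long as the
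tail of $e_j$ is in $g(v)$, either $e_j^\dagger \in g(\nb(v))$, or
$e_j \in I_g(v)$ and the head of $e_j$ is in $g(v)$. The first case occurs
exactly when $j = \theta(\eps_0)$ for an edge $\eps$ over $e$ with tail $v$.
If there is no such $\eps$, then $e \in I_d(v)$ and the walk crosses the whole
path. One walks in the same way from the head of $e$. Since $g(v)$ is
connected by $I_g(v)$, these walks reach all its new vertices. This gives the
description of $g(v)$, and shows that $\theta$ determines $g$.

It remains to see that $\theta(\eps'_{\max}) \le \theta(\eps''_0)$ when $e$
has two preimages. If not, choose $j$ with
$\theta(\eps''_0) < j \le \theta(\eps'_{\max})$. By the above, $x_{e,j}$ lies
in $g(y')$ for the tail $y'$ of some $\eps'_i$, and in $g(y'')$ for the head
$y''$ of some $\eps''_k$. Disjointness forces $y' = y''$. This vertex $v$ must
be old, and $\theta(\eps''_{\max}) < j \le \theta(\eps'_0)$. The walk from the
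tail of $e$ then puts $g(\eps''_{\max})$ in $I_g(v)$, which contradicts
Lemma~\ref{lemma:basic}(a).

Conversely, given non-decreasing functions $\theta$, the formulas assign
disjoint segments of each path to the vertices of $F[m]$. The arcs pointing to
$g(v)$ which do not come from $\nb(v)$ are those of the edges crossed by the
walks and of the edges over $I_d(v)$. So (M1) holds at old vertices, and the
remaining conditions are clear.

Finally, let $d$ be in $\Gamma$. If $F$ has a vertex, a detour for $g$
projects to a detour for $d$. If $F = \eta$, a detour would run from $e_j$ to
$e_i$ with $i < j$, and $G[n]$ would have a directed cycle. So $g$ is convex.
\end{proof}

\begin{paragr}
Let $J$ be the presheaf $G \mapsto \{0,1\}^{E(G)}$ of colourings of the edges.
The two constant colourings are global sections of $J$. They are different on
every graph which has an edge.
\end{paragr}

\begin{prop}\label{prop:J}
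On any graph category, $J$ is locally aspherical.
\end{prop}

\begin{proof}
The factorisation system of \ref{paragr:subdiv} passes to any graph category,
with the same categories $D(F)$ and $L(F, G[n])$ as in $\B$. We apply
Proposition~\ref{prop:criterion}.

Taking $d$ to be the identity in Lemma~\ref{lemma:subdiv} gives an equivalence
$D(F) \simeq \Delta^{E(F)}$. Under it, $D(F)/J$ is a product of copies of the
category of elements of the simplicial set $[p] \mapsto \{0,1\}^{[p]}$. This
simplicial set is the nerve of a contractible groupoid, so $D(F)/J$ is
aspherical.

By the same lemma, $L(F, G[n])$ is equivalent to a product with one factor for
each edge $e$ of $G$. If $e$ has no preimage, the factor is a point. If it has
one, the factor is $\Delta/[n_e]$, which has a terminal object. If it has two,
the factor is the full subcategory of $\Delta/[n_e] \times \Delta/[n_e]$ of
pairs $(\alpha, \beta)$ with $\max \alpha \le \min \beta$. Writing $\star$ for
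concatenation of sequences, this last category is contracted by the natural
maps
\[ (\alpha, \beta) \longrightarrow (0 \star \alpha, \beta \star n_e)
   \longleftarrow (0, n_e). \qedhere \]
\end{proof}

\begin{thm}\label{thm:local}
A graph category is a local test category if and only if each of its objects
has an edge.
\end{thm}

\begin{proof}
If each object has an edge, then $J$ is a separating interval, and it is
locally aspherical by Proposition~\ref{prop:J}. If $x$ has no edge, then $A/x$
is the terminal category by Lemma~\ref{lemma:basic}(c), and this is not a weak
test category.
\end{proof}

\section{The standard graph categories are aspherical}

We first show that marking a vertex does not change the homotopy type of
$\B/P$. The marked vertex is then used to build a contraction.

\begin{paragr}
Let $\B_\bullet$ be the category of pairs $(H,v)$, with $H$ in $\B$ and
$v \in V(H)$. Its maps $(H,v) \to (H',v')$ are the maps $h : H \to H'$ with
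$v' \in h(v)$.

Fix a graph $G$. We call two kinds of objects $c : (K, *) \to G$ of
$\U_\bullet/G$ \emph{elementary}.
\begin{enumerate}
\item \emph{Contractions.} Let $W$ be a non-empty set of vertices of $G$, and
  let $I \subset t^{-1}(W)$ be stable under $\dagger$, with $(W,I)$ connected.
  The graph $K$ is obtained by deleting $I$ and identifying $W$ to a single
  vertex $*$. The map $c$ is the inclusion on arcs, with $c(*) = W$ and
  $c(w) = \{w\}$ for $w \neq *$.
\item \emph{Insertions.} The graph $K$ is the subdivision of $G$ with a single
  new vertex $*$, on an edge $e$, and $c$ is the degeneracy.
\end{enumerate}
\end{paragr}

\begin{lemma}\label{lemma:corolla}
Let $(K,*)$ be elementary and let $f : (H,v) \to G$ be any object of
$\U_\bullet/G$. Restriction to $C_v$ is a bijection
\[ \Hom_{\U_\bullet/G}((H,v),(K,*)) \longrightarrow
   \Hom_{\U_\bullet/G}((C_v,v),(K,*)). \]
\end{lemma}

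\begin{proof}
Let $K$ be the contraction of $(W,I)$. A map $h : (H,v) \to (K,*)$ over $G$
must agree with $f$ on arcs and on the vertices other than $v$, and must
satisfy $h(v) = \{*\} \cup (f(v) \smallsetminus W)$. If it exists, then
$W \subset f(v)$; also $I \subset I_f(v)$, since $c$ misses the arcs of $I$.
Conversely, if these two inclusions hold, the formulas define a map by
Lemma~\ref{lemma:basic}(a), with $I_h(v) = I_f(v) \smallsetminus I$. The two
inclusions are unaffected by restriction to $C_v$.

Let $K$ be the insertion on $e$. By \ref{paragr:subdiv}, $H$ is a subdivision
$F[m]$ of a face of $G$. By Lemma~\ref{lemma:subdiv}, maps $h : H \to K$ over
$G$ are non-decreasing functions $\theta : [m]_e \to [1]$. If $f(v)$ is empty,
the condition $* \in h(v)$ says that $v$ lies over $e$ and that $\theta$ jumps
at $v$. Otherwise it says that one of the following holds:
\begin{itemize}
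\item $e \in I_f(v)$, and $\theta$ is the empty function;
\item $e^\dagger \in f(\nb(v))$, and $\theta$ is constant with value $1$;
\item $e \in f(\nb(v))$, and $\theta$ is constant with value $0$.
\end{itemize}
The same list describes the maps from $C_v$, and restriction matches the two
lists.
\end{proof}

\begin{prop}\label{prop:pointed}
For every $G$ in $\B$, the category $\B_\bullet/G$ is aspherical.
\end{prop}

\begin{proof}
Consider first $\B = \U$. Given $f : (H,v) \to G$, let $(K,*)$ be the
contraction of $(f(v), I_f(v))$ if $f(v) \neq \varnothing$, and the insertion
on the edge under $v$ otherwise. In both cases $C_v \simeq C_*$ over $G$. By
Lemma~\ref{lemma:corolla}, this isomorphism extends to a map
$g : (H,v) \to (K,*)$ over $G$. By the same lemma, composition with $g$ is a
bijection on maps to any elementary object. The elementary objects thus form a
reflective subcategory of $\U_\bullet/G$.

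This subcategory has an initial object. If $G = \eta$, the insertion is the
only elementary object, and it has no endomorphism other than the identity.
Otherwise, contract all the vertices of $G$ and all the edges with two ends.
The descriptions in the proof of Lemma~\ref{lemma:corolla} show that the
resulting corolla has exactly one map to each elementary object. Hence
$\U_\bullet/G$ is aspherical.

Now let $\B = \Gamma$, so that $\Gamma_\bullet/G$ is a subcategory of
$\U_\bullet/G$. We keep only the elementary objects with $K$ acyclic; the
initial one is among them. The argument above applies once we have checked
three points.

First, the maps $c$ and the maps $k : (K,*) \to (K',*)$ between these objects
are convex. A detour for $k$ avoids $*$, so it projects to a directed path in
$G$ from an output to an input. Such a path forces $G = \eta$, and then $k$ is
an identity. The same reasoning applies to $c$.

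Second, if $f$ is in $\Gamma$, its reflection $K$ is acyclic. This is clear
for an insertion. For a contraction, a shortest directed cycle in $K$ would
pass once through $*$, and would give a detour for the composite
$C_v \to H \to G$. But $C_v \to H$ is convex because $H$ is acyclic, so this
composite is convex.

Third, $g : H \to K$ is convex. A detour for $g$ avoids $*$, so it projects to
a detour for $f$, unless $V_f = \varnothing$. In that case it runs from $e_1$
to $e_0$ and closes up at $*$ to a directed cycle in $K$, which is impossible.
\end{proof}

\begin{paragr}\label{paragr:whiskers}
Let $\sigma : S \to V(G)$ be a function on a finite set. We form $G^\sigma$ by
adding, for each $s \in S$, a univalent vertex, called a \emph{tip}, joined to
$\sigma(s)$ by a new edge, called a \emph{whisker}. In an oriented graph,
whiskers point away from their tips.

A \emph{map} from $(H, \sigma : S \to V(H))$ to $(G, \tau : T \to V(G))$
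consists of a map $f : H \to G$ and an injection $\iota : S \to T$ with
$\tau\iota(s) \in f(\sigma(s))$ for all $s$. It induces a map
$H^\sigma \to G^\tau$ as follows. The whiskers and tips of $H^\sigma$ are
mapped according to $\iota$. A vertex $v$ of $H$ is sent to $f(v)$, together
with the tips indexed by those elements of $T \smallsetminus \iota(S)$ which
$\tau$ sends into $f(v)$. This construction is functorial. It preserves
$\Gamma$, since a whisker lies on no directed cycle and on no detour. Taking
$S$ empty gives a natural map $G \to G^\tau$.
\end{paragr}

\begin{defi}
A presheaf $P$ on $\B$ \emph{admits whiskers} if there are an element
$p_0 \in P(C_1)$ and functions $P(G) \to P(G^\sigma)$, $y \mapsto y^\sigma$,
natural in $(G,\sigma)$, such that $y^\sigma = y$ when $S$ is empty and
$y^\sigma$ restricts to $p_0$ on the corolla of each tip.
\end{defi}

\begin{ex}\label{ex:whiskers}
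The terminal presheaf admits whiskers. So does $\mathfrak{o}$, and so does
$\mathfrak{g}$, if tips are given genus $0$. The property passes to products,
and to subpresheaves which contain $p_0$ and are stable under
$y \mapsto y^\sigma$. Attaching whiskers preserves trees, rooted trees and
graphs which are not closed. Hence each of $\U$, $\Gamma$, $\Or$, $\U_0$,
$\Or_0$, $\Ucyc$, $\Omega$ and $\U/\mathfrak{g}$ is of the form $\B/P$ with
$P$ admitting whiskers.
\end{ex}

\begin{thm}\label{thm:asph}
Let $A = \B/P$, where $P$ admits whiskers. Then $A$, $A^\circ$ and $A^\ed$ are
aspherical.
\end{thm}

\begin{proof}
Let $A_\bullet = A \times_\B \B_\bullet$. The comma categories of the
projection $u : A_\bullet \to A$ are the $\B_\bullet/G$, so $u$ is a weak
equivalence by Proposition~\ref{prop:pointed}. Regard the marked vertex $v$ as
a function on a one-point set. The maps
\[ (G,y) \longrightarrow (G^v, y^v) \longleftarrow (C_1, p_0), \]
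the second being the corolla of the tip, are natural in $(G,y,v)$. So $u$ is
also null-homotopic, and $A$ is aspherical. The same applies to $A^\circ$,
which is the slice over a subpresheaf of $P$ admitting whiskers.

We now show that $A^\ed \to A$ is a weak equivalence. It is enough to prove
that $Z = x \backslash A^\ed$ is aspherical when $x$ has no edge, since the
other comma categories have an initial object. By Lemma~\ref{lemma:basic}, $Z$
is a full subcategory of $A$ consisting of closed graphs, and each map
$f : H \to G$ in $Z$ partitions $V(G)$ into the sets $f(v)$. Thus
$G \mapsto V(G)$ is a presheaf on $Z$ with non-empty values.

Let $Z'$ be the category of pairs $(G, \sigma : [k] \to V(G))$, with $G$ in
$Z$ and $k \ge 0$. Its maps are those of \ref{paragr:whiskers} for which
$\iota$ is increasing. The projection $q : Z' \to Z$ is a Grothendieck
fibration. Its fibre over $G$ is contracted by the natural maps
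$\sigma \to \sigma \star v_0 \leftarrow v_0$, for any vertex $v_0$. So $q$ is
a weak equivalence.

Write $x^{[k]}$ for $x$ with whiskers indexed by $[k]$; it is an object of
$Z$. The map $x \to G$ gives natural maps in $Z$
\[ G \longrightarrow G^\sigma \longleftarrow x^{[k]}. \]
Hence $q$ is homotopic to a functor which factors through the category of
non-empty finite ordinals and increasing injections. That category is
contracted in the same way as the fibres of $q$. So $q$ is null-homotopic, and
$Z$ is aspherical.
\end{proof}

\begin{rem}
Some hypothesis on $P$ is necessary. Planar unrooted trees form a slice of
$\Ucyc$, hence a local test category, but by \cite{Walde} this category has
the classifying space $\mathbb{CP}^\infty$ of Connes' cyclic category.
\end{rem}

\section{The graph categories which are test categories}

A graph without edges prevents $J$ from being separating. The next theorem
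measures the effect on the weak test property.

\begin{thm}\label{thm:weak}
A graph category $A$ is a weak test category if and only if $A$ is aspherical
and $A^\circ$ has the integral homology of a point.
\end{thm}

\begin{proof}
Let $C$ be a small category with set of objects $S$ and terminal object
$\top$, and put $X = i_A^*C$. If $G$ is not in $A^\circ$, then by
Lemma~\ref{lemma:basic}(c) the category $A/G$ has exactly one object $z_G$
without edges, and $z_G$ receives no map other than its identity. Let $Y$ be
the presheaf whose value is a point on $A^\circ$ and $S$ elsewhere. Evaluation
at $z_G$ defines $p : X \to Y$. It has a section $s$, which extends a value at
$z_G$ by $\top$ on all other objects.

We claim that $p$ is a weak equivalence. Let $\chi \in J(G)$ and
$\varphi : A/G \to C$. The maps $H \to G$ along which $\chi$ pulls back to the
constant colouring $0$ form a sieve. Let $h(\chi, \varphi)$ be the functor
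which agrees with $\varphi$ on this sieve and sends every other object to
$\top$. This defines a map $h : J \times X \to X$. It restricts to the
identity at the constant colouring $0$, and to $sp$ at the constant colouring
$1$. By Proposition~\ref{prop:J}, both inclusions $X \to J \times X$ are weak
equivalences. Hence so are $h$ and $sp$. As $ps$ is the identity, the claim
follows.

The presheaf $Y$ is obtained by gluing $S$ copies of the terminal presheaf
along the sieve $A^\circ$. So $\lambda_!X$ is the homotopy pushout of the
nerves of
\[ A^\circ \longleftarrow S \times A^\circ \longrightarrow S \times A. \]
When $S$ is a point, this is the nerve of $A$. When $A$ is aspherical, it is
the join of $S$ with the nerve of $A^\circ$. Every non-empty set $S$ occurs.
These joins are all contractible if and only if the suspension of the nerve of
$A^\circ$ is, that is, if and only if $A^\circ$ has the homology of a point.
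We conclude by Theorem~\ref{thm:recall}(a).
\end{proof}

\begin{thm}\label{thm:main}
Let $A = \B/P$, where $P$ admits whiskers.
\begin{enumerate}
\item $A$ is a weak test category.
\item $A^\ed$ and $A^\circ$ are test categories.
\item $A$ is a test category if and only if $P(C_0)$ is empty.
\end{enumerate}
In particular, $\Omega$ and $\Ucyc$ are test categories. The categories
$\U_0$, $\Or_0$, $\Gamma$, $\Or$ and $\U$ are weak test categories but not
test categories, and each becomes a test category when the object $C_0$ is
removed.
\end{thm}

\begin{proof}
The three categories are aspherical by Theorem~\ref{thm:asph}. Assertion (a)
then follows from Theorem~\ref{thm:weak}, and (b) and (c) follow from
Theorems~\ref{thm:local} and~\ref{thm:recall}(c). The particular cases are
those of Example~\ref{ex:whiskers}.
\end{proof}

\begin{coro}
With $A$ as above, the categories of presheaves on $A^\ed$ and on $A^\circ$
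carry proper combinatorial model structures whose cofibrations are the
monomorphisms, and for which $\lambda_!$ is a left Quillen equivalence to
simplicial sets. \qed
\end{coro}

\section{Two variations which are not test categories}

\begin{paragr}
The \emph{extended graphical category} $\Ut$ of \cite[Section 4]{HRYmod} is
obtained from $\U$ by adding the \emph{nodeless loop} $\nloop$, which has one
edge and no vertex and counts as closed. The only maps out of $\nloop$ are its
two automorphisms. There is one map $C_0 \to \nloop$. If $H$ has an edge and
all its vertices are bivalent, there are two maps $H \to \nloop$, namely the
equivariant functions on arcs satisfying (M2) at each vertex. There are no
other maps to $\nloop$. The presheaves $\mathfrak{o}$ and $J$ extend to $\Ut$,
and $\Ot = \Ut/\mathfrak{o}$ (see \cite{Hackney}).
\end{paragr}

\begin{prop}
The categories $\Ut$ and $\Ot$ are weak test categories. None of $\Ut$, $\Ot$,
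$\Ut^\ed$, $\Ot^\ed$ is a local test category.
\end{prop}

\begin{proof}
The category $\U_\bullet/\nloop$ has a terminal object, the cycle with one
vertex $*$: the unique map from $(H,v)$ sends $v$ to $\{*\}$ and all other
vertices to $\varnothing$. By Proposition~\ref{prop:pointed},
$\U_\bullet/\nloop \to \U/\nloop$ is a weak equivalence, so $\U/\nloop$ is
aspherical. Theorem A now shows that $\U/X \to \Ut/X$ is a weak equivalence
for every presheaf $X$ on $\Ut$. Hence $\Ut$ and $\Ot$ are aspherical, and $J$
is locally aspherical on them. Their sieves of graphs which are not closed are
$\U^\circ$ and $\Or^\circ$. The proof of Theorem~\ref{thm:weak} therefore
applies unchanged, and they are weak test categories. They are not local test
categories, as their slices over $C_0$ are trivial.

Let $\Lambda \subset \U^\ed/\nloop$ be the full subcategory of cycles. Its
maps are the functors of degree one between the free categories on oriented
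cycles, so it is Connes' cyclic category, whose classifying space is
$\mathbb{CP}^\infty$ \cite{Connes}. The nerve of $\U/\nloop$ is that of
$\U^\ed/\nloop$ with a cone attached along $\Lambda$, the apex being $C_0$. As
it is contractible, $\U^\ed/\nloop$ has the homology of $\mathbb{CP}^\infty$.

Now work in $\Ut^\ed$, and let $Q \subset \nloop$ be the subpresheaf of maps
from objects of $\U^\ed$. Since $J(\nloop)$ has two elements,
$\nloop \times J$ is the pushout of
\[ Q \times J \longleftarrow Q \amalg Q \longrightarrow \nloop \amalg \nloop. \]
The projection $Q \times J \to Q$ is a weak equivalence by
Proposition~\ref{prop:J}. So $\lambda_!(\nloop \times J)$ is the suspension of
the nerve of $\U^\ed/\nloop$, and is not contractible. But $J$ is injective,
since a map $X \to J$ is a function on $X(\eta)/\mathrm{Aut}(\eta)$. Hence
$\Ut^\ed$ is not a local test category. The same goes for $\Ot^\ed$, which has
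the same slice over $\nloop$ and on which $J$ is again injective.
\end{proof}

\begin{paragr}
The category $\Xi$ of \cite{HRYcyc} indexes cyclic operads with no involution
on the colours. There is a functor $q : \Ucyc \to \Xi$ which is full and
bijective on objects \cite[Section 6]{DCH}. A subtree of a tree which is not
closed is determined by its boundary edges, counted with multiplicity, so a
map in $\Xi$ is determined by its effect on edges. For the same reason, the
effect on edges of a map $f$ in $\Ucyc$ determines $f$ unless
$V_f = \varnothing$. Thus $q$ only identifies the two maps which collapse a
linear tree onto a given edge.
\end{paragr}

\begin{prop}
The classifying space of $\Xi$ is the suspension of $\mathbb{RP}^\infty$. The
category $\Xi$ is neither a weak test category nor a local test category.
\end{prop}

\begin{proof}
Let $\ell = \eta/\mathrm{Aut}(\eta)$ be the sieve of linear trees in $\Ucyc$.
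The group $\mathrm{Aut}(\eta)$ has order two and acts freely on the
representable $\eta$, so $\lambda_!\ell \simeq \mathbb{RP}^\infty$. A linear
tree has a unique map to $\eta$ in $\Xi$. For a simplicial presheaf $X$ on
$\Xi$, we thus get a natural map $X(\eta) \times \ell \to q^*X$. Let $M(X)$ be
the homotopy pushout of
\[ X(\eta) \longleftarrow X(\eta) \times \lambda_!\ell \longrightarrow
   \operatorname{hocolim} q^*X. \]
The functor $M$ preserves objectwise weak equivalences and homotopy colimits.
If $X$ is represented by a tree $T$, then $q^*X$ is the pushout of
$T \leftarrow E(T) \times \eta \to E(T) \times \ell$, the first map being a
monomorphism; so $M(X)$ is contractible. Every presheaf $X$ is a homotopy
colimit of representables indexed by $\Xi/X$, and therefore
$M(X) \simeq \lambda_!X$.

Take for $X$ the terminal presheaf. As $\Ucyc$ is aspherical, $M(X)$ is the
suspension of $\lambda_!\ell$, which proves the first assertion. Take next
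$X = \eta \times J$. Then $X(\eta)$ has two elements and
$q^*X = \ell \times J$ is weakly equivalent to $\ell$, so $M(X)$ is the same
suspension. Hence the injective presheaf $J$ on $\Xi$ is not locally
aspherical.
\end{proof}

\section{Comparison with the Segal model structures}

In this section, $A = (\B/P)^\ed$, where $P$ admits whiskers.

\begin{paragr}
If $G$ has a vertex, its \emph{Segal core} $\Sc(G)$ is the presheaf obtained
from $\coprod_v C_v$ by identifying, for each edge with two ends, the two
corresponding copies of $\eta$. We put $\Sc(\eta) = \eta$. The \emph{Segal
model structure} on simplicial presheaves on $A$ is the left Bousfield
localisation of the injective one by the maps $\Sc(G) \to G$.

Let $R$ be the set of maps between representables. Localising the objectwise
weak equivalences by $R$ gives the homotopy theory of locally constant
presheaves. Through the homotopy colimit, it is equivalent to that of spaces
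over the nerve of $A$ (see \cite{CisLC}), hence to that of spaces by
Theorem~\ref{thm:asph}. Its weak equivalences, which we call \emph{test weak
equivalences}, are the maps inducing a weak equivalence on homotopy colimits.
On discrete presheaves they are the weak equivalences of Section 1.
\end{paragr}

\begin{thm}\label{thm:Segal}
If all the graphs in $A$ are trees, then the localisation of the Segal model
structure by $R$ has the test weak equivalences as weak equivalences, and so
models spaces. Otherwise it models sets, and some Segal weak equivalence is
not a test weak equivalence.
\end{thm}

\begin{proof}
The presheaf $\Sc(G)$ is a pushout, along a monomorphism, of sums of
representables. So $\lambda_!\Sc(G)$ has the homotopy type of the topological
graph $|G|$. Localising first by $R$, we see that the localisation in question
is that of spaces by the maps $|G| \to *$. If every $G$ is a tree, these are
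weak equivalences. Otherwise one of them has $S^1 \to *$ as a retract. Since
all the $|G|$ are connected, the local spaces are then exactly the
homotopically discrete ones.
\end{proof}

Doherty and Hackney \cite[Theorem A]{DH} construct a model structure on
presheaves of sets on $\Ucyc$. Its cofibrations are the normal monomorphisms,
and it is induced from the operadic model structure by restriction to
$\Omega$. Restriction preserves colimits and normal monomorphisms, so this
model structure is, like the operadic one, left proper and combinatorial. The
following is the cyclic counterpart of \cite[Theorem 6.5]{ACM}.

\begin{coro}
The left Bousfield localisation of this model structure by $R$ has the test
weak equivalences as weak equivalences.
\end{coro}

\begin{proof}
By \cite[Theorems C and D]{DH}, the inclusion of discrete presheaves is a left
Quillen equivalence to a localisation of the Reedy model structure on
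simplicial presheaves, whose fibrant objects are the complete Segal ones.
Representables are normal, so it remains a Quillen equivalence after
localising both sides by $R$ \cite[Theorem 3.3.20]{Hirschhorn}. A locally
constant Reedy fibrant presheaf is Segal by Theorem~\ref{thm:Segal}. It is
also complete, as its underlying simplicial space is homotopically constant.
So the weak equivalences of the localised target are the test weak
equivalences. This proves the assertion for maps between normal presheaves.

To reach all maps, we need trivial fibrations $X \to Y$ to be test weak
equivalences, and we argue as in \cite[Proposition 6.1]{ACM}. Over a
representable $T$, every monomorphism is normal. So $X \times_Y T \to T$ has
the right lifting property with respect to all monomorphisms, and is a test
weak equivalence by Theorems~\ref{thm:main} and~\ref{thm:recall}(d). Theorem A
of Quillen then gives the result.
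\end{proof}

\end{document}
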